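\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Poincar\'e Covariant \(\kappa\)-Minkowski Spacetime,\\ Stable under Localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The central covariantisations of the \(\kappa\)-Minkowski spacetime allow arbitrarily sharp localisation of events. We remove this defect by quantising the origin of the coordinates. The resulting model carries a unitary action of the undeformed Poincar\'e group and needs no central operators beyond those of the Lorentz covariant model. It obeys \(\Delta X^\mu\Delta X^\nu\geqslant\lambda^2/2\) for all \(\mu\neq\nu\), in every state and every Lorentz frame. These relations are strictly stronger than those of the Doplicher--Fredenhagen--Roberts (DFR) model. The construction applies to every initial model given by a solvable Lie algebra. We then determine all affine commutation relations among four coordinates for which central covariantisation alone gives the DFR uncertainty relations. They form three explicit families.
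\end{abstract}

\section{Introduction}

The coordinates of the \(\kappa\)-Minkowski spacetime \cite{LRNT,MR} obey
\begin{equation}\label{eq:kappa}
[X^0,X^j]=iX^j,\qquad [X^j,X^k]=0,\qquad j,k=1,2,3,
\end{equation}
in units where \(\kappa=1\). D\k{a}browski, Godli\'nski and Piacitelli \cite{DGP} showed how to make such relations Lorentz covariant, by promoting the structure constants to central operators. For \eqref{eq:kappa} this gives
\begin{equation}\label{eq:DGP}
[X^\mu,X^\nu]=i(V^\mu X^\nu-V^\nu X^\mu),\qquad V_\mu V^\mu=I,
\end{equation}
with \(V\) central. D\k{a}browski and Piacitelli \cite{DP} then obtained Poincar\'e covariance. They replaced \(X\) by \(X-A\) on the right hand side, where four more central operators \(A^\mu\) describe the position of the origin.

As stressed in \cite{DP}, neither step restricts localisation. There are states in which all four uncertainties are as small as one likes (see also \cite{DPcan,LMMP}), so nothing prevents a measurement from hiding the event behind a horizon. To exclude this, Doplicher, Fredenhagen and Roberts \cite{DFR} required
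\begin{equation}\label{eq:STUR}
T:=\Delta X^0\sum_j\Delta X^j\geqslant\frac{\lambda^2}2,\qquad
S:=\sum_{j<k}\Delta X^j\Delta X^k\geqslant\frac{\lambda^2}2,
\end{equation}
where \(\lambda\) is the Planck length. We call a model \emph{stable} if \eqref{eq:STUR} holds in all states for some \(\lambda>0\). The semiclassical argument behind \eqref{eq:STUR} actually asks for more:
\begin{equation}\label{eq:full}
\max_j\Delta X^j\cdot\min_\mu\Delta X^\mu\gtrsim\lambda^2 .
\end{equation}
The DFR model fulfils \eqref{eq:STUR} but not \eqref{eq:full}; see \cite[\S\S1--3]{Dop}. The same reference announces a variant with non central commutators and stronger uncertainty relations, whose centre has the Lorentz group as its spectrum. We know of no earlier Poincar\'e covariant model for which \eqref{eq:full} has been proved.

Here we let the origin be noncommutative. The relations of the new model are
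\begin{subequations}\label{eq:model}
\begin{gather}
[X^\mu,X^\nu]=i\big(V^\mu(X-A)^\nu-V^\nu(X-A)^\mu\big)+[A^\mu,A^\nu],\\
[X^\mu-A^\mu,A^\nu]=0,\qquad V\text{ central},\qquad V_\mu V^\mu=I .
\end{gather}
\end{subequations}
The \(A^\mu\) generate a nilpotent Lie algebra, in which the commutators of length eight are prescribed multiples of \(I\), forming a Lorentz invariant tensor. We construct a representation with a strongly continuous unitary action of the full Poincar\'e group,
\begin{equation}\label{eq:cov}
U(\varLambda,a)^{-1}X^\mu U(\varLambda,a)={\varLambda^\mu}_\nu X^\nu+a^\mu I,
\end{equation}
and we prove that in every state
\begin{equation}\label{eq:pairs}
\Delta X^\mu\,\Delta X^\nu\geqslant\frac{\lambda^2}2\qquad\text{for all }\mu\neq\nu .
\end{equation}
This implies \eqref{eq:STUR}, \eqref{eq:full}, and the bound \(\prod_\mu\Delta X^\mu\geqslant\lambda^4/4\). The \(A^\mu\) act irreducibly on a tensor factor, so they add nothing to the centre. The model \eqref{eq:DGP} is recovered as \(\lambda\to0\). In section \ref{sec:noncentral} we prove all this for an arbitrary solvable Lie algebra in place of \eqref{eq:kappa}.

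The proof estimates how far an iterated group commutator can move a vector, a device familiar from H\"ormander's work on hypoellipticity \cite{Hor}. The representation comes from Kirillov's orbit method \cite{Kir}. The free Lie algebra on a four-vector, which we also use, was applied to momenta for another purpose in \cite{GK}.

In section \ref{sec:central} we ask when the quantum origin can be dispensed with. Among all models whose commutators are affine functions of the four coordinates, we find exactly those with a stable central covariantisation. One family contains the DFR model. Its other members add a null tensor to the DFR commutator, which is also the mechanism of \cite[\S3]{Dop}, where two further generators are used. The two remaining families violate the quantum conditions of \cite{DFR}, and are stable for the same reason as \eqref{eq:model}. Affine relations also arise from twisted Poincar\'e symmetry \cite{LW,Mer}, and localisation has been studied in individual cases \cite{DPcan,LMMP,LSV}; what is new here is the classification.

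The Mathematical Appendix contains the covariant representation of the origin, and the proof that the three families exhaust the stable models.

\section{Central Covariantisation}\label{sec:setup}

Let \(M\) be Minkowski space, with product \(k\cdot k'\) of signature \((+,-,-,-)\), and let \(\mathscr L=O(1,3)\). We write
\[
|k\wedge k'|=\big|(k\cdot k)(k'\cdot k')-(k\cdot k')^2\big|^{1/2}.
\]
This equals \(1\) for any two axes of a Lorentz frame.

As in \cite{DGP}, an initial model is a finite dimensional real Lie algebra with four distinguished elements, the coordinates. One central element may be required to act as \(I\). Representations are always \emph{regular}, that is, they come from unitary representations of the simply connected group. Thus every \(k\cdot X\) is selfadjoint. A state is a unit vector in the domain of the coordinates; density matrices are covered by amplifying the representation.

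The representations of the central covariantisation are the direct integrals of Lorentz transforms of representations of the initial model. Given one of the latter, \(X_{(0)}\) on \(\mathfrak H_0\), we follow \cite{DP} and set, on \(L^2(\mathscr L;\mathfrak H_0)\),
\begin{equation}\label{eq:Xc}
(X_c\Psi)(\varLambda)=\varLambda X_{(0)}\Psi(\varLambda),\qquad
(U_c(\varLambda')\Psi)(\varLambda)=\Psi(\varLambda'^{-1}\varLambda).
\end{equation}
Then \(U_c(\varLambda)^{-1}X_cU_c(\varLambda)=\varLambda X_c\). If the initial model is \eqref{eq:kappa}, then \(X_c\) fulfils \eqref{eq:DGP}, where \(V\) is multiplication by \(\varLambda(1,0,0,0)\). The central Poincar\'e covariantisation is defined in the same way.

A state of a direct integral decomposes into states of the components, labelled by \(s\), with a probability measure \(dp(s)\). One has \((\Delta X^\mu)^2\geqslant\int(\Delta_sX^\mu)^2dp(s)\). As in \cite{DFR}, the Schwarz inequality gives
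\[
\Delta X^\mu\Delta X^\nu\geqslant\int\Delta_sX^\mu\,\Delta_sX^\nu\,dp(s).
\]
Translations do not change uncertainties. Hence either central covariantisation is stable if and only if
\begin{equation}\label{eq:inf}
\inf T>0\quad\text{and}\quad\inf S>0,
\end{equation}
where the infima run over all Lorentz frames, all representations of the initial model, and all their states.

\section{Covariantisation with a Quantum Origin}\label{sec:noncentral}

\begin{theorem}\label{th:main}
Let the Lie algebra of the initial model be solvable, and let \(X_c\) be as in \eqref{eq:Xc}. There are selfadjoint operators \(q^\mu\), generating an irreducible regular representation of a finite dimensional nilpotent Lie algebra, with the following property. For every \(\lambda>0\) the coordinates
\[
X^\mu=X_c^\mu\otimes I+\lambda\,I\otimes q^\mu
\]
are Poincar\'e covariant in the sense of \eqref{eq:cov}, and in every state
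\begin{equation}\label{eq:area}
\Delta(k\cdot X)\,\Delta(k'\cdot X)\geqslant\frac{\lambda^2}2\,|k\wedge k'|,\qquad k,k'\in M.
\end{equation}
The \(q^\mu\) depend only on the derived length of the initial Lie algebra.
\end{theorem}

Two difficulties have to be overcome. First, the expectation of \([X^\mu,X^\nu]\) in a given state is an antisymmetric form, which vanishes on many planes. So \eqref{eq:area} cannot follow from Robertson's inequality. Second, uncertainty relations need not pass to sums: two independent canonical spacetimes with opposite commutators add up to a commutative one. We deal with both by finding a product of Weyl operators which equals \(I\) for \(X_c\) and \(-I\) for \(q\).

Choose \(j\geqslant1\) such that the derived length is at most \(j+1\). With the notation \((\alpha,\beta)=\alpha\beta\alpha^{-1}\beta^{-1}\), define words in two letters by
\begin{equation}\label{eq:word}
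u_0=(\alpha,\beta),\qquad u_{i+1}=\big((\alpha,u_i),(\beta,u_i)\big),\qquad u=(u_0,u_j).
\end{equation}
Derived subgroups are normal, so by induction \(u_i\) lies in the \((i+1)\)-th derived subgroup of the free group. Hence \(u\) is trivial on the group of the initial model. Applying this in each fibre of \eqref{eq:Xc}, we get
\begin{equation}\label{eq:law}
u(e^{ik\cdot X_c},e^{ik'\cdot X_c})=I .
\end{equation}
Written out without cancellations, \(u\) contains the same number \(L\) of letters \(\alpha^{\pm1}\) and of letters \(\beta^{\pm1}\).

Replacing group commutators by Lie brackets in \eqref{eq:word} gives Lie polynomials \(\hat u_i,\hat u\). In each variable \(\hat u_i\) has degree \(2^{i+1}-1\), so \(\hat u\) has degree \(d=2^{j+1}\), a multiple of four. Let
\[
\mathfrak n=\mathfrak n_1\oplus\dots\oplus\mathfrak n_{2d},\qquad\mathfrak n_1=M,
\]
be the free nilpotent Lie algebra of class \(2d\) on \(M\), and let \(N\) be its simply connected group. The group \(GL(M)\) acts on both by automorphisms.

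\begin{lemma}\label{lm:ell}
There is a Lorentz invariant linear form \(\ell\) on \(\mathfrak n_{2d}\) such that
\[
\ell(\hat u(k,k'))=\pi\left(\tfrac12L^2|k\wedge k'|\right)^d,\qquad k,k'\in M.
\]
\end{lemma}

\begin{proof}
Let \(k_1,\dots,k_4\) be a basis of \(M\). Subalgebras of a free Lie algebra are free \cite[Ch.~2]{Reu}, so linearly independent elements of it never commute. The two entries of each bracket in the definition of \(\hat u(k_1,k_2)\) have different multidegrees. By induction none of these brackets vanishes, and \(\hat u(k_1,k_2)\neq0\).

For fixed \(y\), the expression \([[k,y],[k',y]]\) is bilinear and alternating in \(k,k'\). By induction, \(\hat u(k_1,k_2)\) is therefore unchanged under \(k_2\mapsto k_2+tk_1\). So it is a highest weight vector for \(GL(M)\), of weight \((d,d,0,0)\). The same is true of \((k_1\wedge k_2)^{\otimes d}\).

Tensor representations are completely reducible, and irreducible ones are determined by their highest weights. Hence some equivariant linear map \(\mathfrak n_{2d}\to(\bigwedge^2M)^{\otimes d}\) sends the first vector to the second. By equivariance and continuity it sends \(\hat u(k,k')\) to \((k\wedge k')^{\otimes d}\) for all \(k,k'\). Now contract the \(d\) factors in pairs with the Minkowski product on \(\bigwedge^2M\). Since \(d/2\) is even, the result is \(|k\wedge k'|^d\). Multiplication by a constant gives \(\ell\).
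\end{proof}

In the Appendix we construct an irreducible unitary representation \(\pi_\ell\) of \(N\), with \(\pi_\ell(\exp y)=e^{i\ell(y)}I\) for \(y\in\mathfrak n_{2d}\). We also show that the operators defined by
\[
e^{ik\cdot q}=\pi_\ell(\exp k),\qquad k\in M,
\]
fulfil \eqref{eq:cov} with a unitary representation \(U_q\) of the Poincar\'e group.

\begin{proof}[Proof of Theorem \ref{th:main}]
Covariance holds with \(U(\varLambda,a)=U_c(\varLambda)\otimes U_q(\varLambda,a/\lambda)\).

By the Baker--Campbell--Hausdorff formula, the logarithm of \(u(\exp k,\exp k')\) is \(\hat u(k,k')\) plus terms of higher degree, and these vanish in \(\mathfrak n\). Together with \eqref{eq:law} and Lemma \ref{lm:ell}, this gives
\begin{equation}\label{eq:key}
u(e^{ik\cdot X},e^{ik'\cdot X})=\exp\left(i\pi\big(\tfrac12L^2\lambda^2|k\wedge k'|\big)^d\right)I .
\end{equation}
Let \(\psi\) be a state, and let \(\delta,\delta'\) be the uncertainties of \(k\cdot X,k'\cdot X\). We may assume \(|k\wedge k'|\neq0\). For \(s,t>0\) with
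\begin{equation}\label{eq:st}
st=\frac{2}{L^2\lambda^2|k\wedge k'|},
\end{equation}
put
\[
\alpha=e^{is(k\cdot X-\langle k\cdot X\rangle)},\qquad
\beta=e^{it(k'\cdot X-\langle k'\cdot X\rangle)} .
\]
Phases cancel in commutators, so \(u(\alpha,\beta)=-I\) by \eqref{eq:key}. The spectral theorem gives \(\|\alpha^{\pm1}\psi-\psi\|\leqslant s\delta\) and \(\|\beta^{\pm1}\psi-\psi\|\leqslant t\delta'\). A product of unitaries moves \(\psi\) by at most the sum of the amounts by which its factors do. Hence
\[
2=\|u(\alpha,\beta)\psi-\psi\|\leqslant L(s\delta+t\delta').
\]
Taking the infimum under the constraint \eqref{eq:st}, we find \(1\leqslant L^2st\,\delta\delta'\). This is \eqref{eq:area}.
\end{proof}

Since \(q\) is irreducible, adjoining it to the von Neumann algebra of \(X_c\) does not enlarge the centre. Moreover \(e^{ik\cdot X}\to e^{ik\cdot X_c}\otimes I\) strongly as \(\lambda\to0\). We single out two cases.

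\begin{enumerate}
\item The \(\kappa\)-Minkowski algebra has derived length two. We take \(j=1\), so that \(2d=8\) and \(L=44\). With \(A=\lambda I\otimes q\) we obtain \eqref{eq:model}, \eqref{eq:cov} and \eqref{eq:pairs}. The product of a sharply localised state of \(X_c\) with a fixed smooth vector of \(\pi_\ell\) has all uncertainties of order \(\lambda\). So \eqref{eq:pairs} is optimal up to a numerical factor. The spacelike and lightlike versions of \eqref{eq:kappa} are covered by the same \(q\).

\item For \(X_c=0\) we obtain an \emph{irreducible} Poincar\'e covariant quantum spacetime which obeys \eqref{eq:pairs}. Unlike the DFR model, it has a trivial centre.
\end{enumerate}

\section{Stable Central Covariantisations}\label{sec:central}

We now consider the initial models
\begin{equation}\label{eq:affine}
[X^\mu,X^\nu]=i\theta^{\mu\nu}(X),
\end{equation}
where \(\theta(x)\) is a real antisymmetric tensor, affine in \(x\) and compatible with the Jacobi identity. They include the canonical spacetimes and all four dimensional Lie algebras, with arbitrary central terms.

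The answer involves the following relations among coordinates \(Z\), \(W\) and \(Y=(Y^1,Y^2)\):
\begin{subequations}\label{eq:normal}
\begin{gather}
[Y^1,Y^2]=i\sigma,\qquad[W,Y]=0,\\
[Z,W]=i(\rho+\rho'W),\qquad[Z,Y]=i(BY+bW+c).
\end{gather}
\end{subequations}
Here \(\sigma\neq0\), \(\rho\) and \(\rho'\) are real, \(b,c\in\mathbb R^2\), and \(B\) is a real traceless \(2\times2\) matrix. The Jacobi identity holds for all such data.

\begin{theorem}\label{th:class}
The central covariantisation of \eqref{eq:affine} is stable if and only if, in some Lorentz frame, the relations have the form \eqref{eq:normal} and belong to one of the following families.
\begin{enumerate}
\item \emph{Null:} \(Z,W=(X^0\pm X^3)/\sqrt2\), \(Y=(X^1,X^2)\), and \(\rho'=0\neq\rho\).
\item \emph{Hyperbolic:} \(Y=(X^0,X^1)\), \(Z=X^2\), \(W=X^3\), and \(B=\left(\begin{smallmatrix}0&\beta\\\beta&0\end{smallmatrix}\right)\) with \(\beta\neq0\).
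\item \emph{Elliptic:} \(Y,Z,W\) are as in the hyperbolic family, \(\rho'=0\neq\rho\), \(\det B>0\), and the four-vector \(m_0=(-B^{-1}b,0,1)\) is timelike.
\end{enumerate}
In the null family, \(T\geqslant|\rho|/2\) and \(S\geqslant|\sigma|/2\).
\end{theorem}

We prove here that these families fulfil \eqref{eq:inf}. The converse is proved in the Appendix.

In the null family \(\theta(x)=\theta_0+n\wedge y(x)\). Here \(n=(1,0,0,1)/\sqrt2\), the vector \(y(x)\) lies in the \((1,2)\) plane, and \(\theta_0\) has only \(03\) and \(12\) components. The second term contributes to neither Lorentz invariant. So at every point and in every frame the electric and magnetic parts of \(\theta\) obey
\[
|\vec\theta_e|^2-|\vec\theta_m|^2=\rho^2-\sigma^2,\qquad|\vec\theta_e\cdot\vec\theta_m|=|\rho\sigma| .
\]
These force \(|\vec\theta_e|\geqslant|\rho|\) and \(|\vec\theta_m|\geqslant|\sigma|\). Since \(\theta\) is affine, Robertson's inequality reads \(2\Delta X^\mu\Delta X^\nu\geqslant|\theta^{\mu\nu}(\langle X\rangle)|\), and the stated bounds follow.

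For the other two families, let \(n=(0,0,1,0)\). Components refer to the frame in the theorem, and \(C\) denotes positive constants depending only on the model. Fix a state and set
\[
\gamma=\min\{\Delta(z\cdot X):z\cdot n=1\}.
\]
A minimising \(z\cdot X\) differs from \(Z\) by a combination of \(Y\) and \(W\). Using it in place of \(Z\) only changes \(c\), so we may assume \(\gamma=\Delta Z\).

Let \(k\cdot n=0\), \(K=k\cdot X\) and \(K_t=e^{itZ}Ke^{-itZ}\). Then \(K_t\) is \((k_0,k_1)e^{-tB}Y\) plus an affine function of \(W\). Hence \([K,K_t]=i\varphi(t)\) is a number. In the hyperbolic family
\[
|\varphi(t)|=|\sigma(k_0^2-k_1^2)\sinh\beta t| .
\]
In the elliptic family, with \(\omega=\sqrt{\det B}\) and \(t_0=2\pi/\omega\),
\[
|\varphi(t)|\geqslant C(k_0^2+k_1^2)|\sin\omega t|,\qquad
K_t=K-t\rho\,k\cdot m_0\quad\text{if }t\in t_0\mathbb Z .
\]

We now argue as for Theorem \ref{th:main}. If \(s^2|\varphi(t)|=\pi\), then \((e^{isK},e^{isK_t})=-I\), and so \(2\leqslant4s\Delta K+4t\gamma\) for \(s,t>0\). Therefore
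\begin{equation}\label{eq:first}
16\pi(\Delta K)^2\geqslant|\varphi(t)|\qquad\text{if }t>0,\ t\gamma\leqslant\tfrac14 .
\end{equation}
In the elliptic family, if \(t\in t_0\mathbb N\) and \(st|\rho\,k\cdot m_0|=\pi\), then \(e^{isK}e^{-isK_t}=-I\). This gives \(2\leqslant2s\Delta K+2t\gamma\), and therefore
\begin{equation}\label{eq:second}
2\pi\Delta K\geqslant t|\rho\,k\cdot m_0|\qquad\text{if }t\in t_0\mathbb N,\ t\gamma\leqslant\tfrac14 .
\end{equation}
Letting \(t\to\infty\) shows that \(\gamma>0\) in both families.

In the hyperbolic family, use \eqref{eq:first} with \(t=1/(4\gamma)\), and \(|\sinh x|\geqslant x^2/2\). In the elliptic family with \(\gamma\geqslant1/(4t_0)\), use \eqref{eq:first} with \(t=1/(16\gamma)\leqslant t_0/4\). In both cases
\begin{subequations}
\begin{equation}\label{eq:alt1}
\gamma\,\Delta(k\cdot X)\geqslant C|k_0^2-k_1^2|^{1/2}\qquad\text{for all }k\perp n .
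\end{equation}
In the elliptic family with \(\gamma<1/(4t_0)\), some multiple of \(t_0\) lies between \(1/(8\gamma)\) and \(1/(4\gamma)\), and \eqref{eq:second} gives
\begin{equation}\label{eq:alt2}
\gamma\,\Delta(k\cdot X)\geqslant C|k\cdot m_0|\qquad\text{for all }k\perp n .
\end{equation}
\end{subequations}

Take any Lorentz frame, with time axis \(e\). Write \(n=e\sinh\chi+e'\cosh\chi\), where \(e'\) is a unit vector orthogonal to \(e\). Then \(f=e\cosh\chi+e'\sinh\chi\) is a unit timelike vector orthogonal to \(n\). By the definition of \(\gamma\), we have \(\gamma|\sinh\chi|\leqslant\Delta(e\cdot X)\) and \(\gamma\cosh\chi\leqslant\Delta(e'\cdot X)\). Hence
\[
\gamma\,\Delta(f\cdot X)\leqslant2\Delta(e\cdot X)\Delta(e'\cdot X)\leqslant2T .
\]
Since \(f_0^2-f_1^2\geqslant1\) and \((f\cdot m_0)^2\geqslant m_0\cdot m_0\), either of \eqref{eq:alt1}, \eqref{eq:alt2} gives \(T\geqslant C\).

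Next, \(S^2\) is at least the sum of the principal \(2\times2\) minors of the spatial covariance matrix, and this sum is rotation invariant. So \(S^2\) bounds the covariance determinant of any orthonormal pair of spatial directions. Let \(F\) be the plane orthogonal to \(n\) and \(f\). Use the pair \((k,e')\), with \(k\in F\) a unit vector. Then use a basis of \(F\), together with the Robertson--Schr\"odinger inequality. The results are
\[
S\geqslant\gamma\,\Delta(k\cdot X),\qquad S\geqslant\tfrac12|\sigma f^3| .
\]
The plane \(F\) contains a unit vector with \(k_3=0\), so \eqref{eq:alt1} gives \(S\geqslant C\). Under \eqref{eq:alt2} we get \(S\geqslant C(\max_k|k\cdot m_0|+|f^3|)\). The first term is small only if \(f\) is close to a unit vector along \(m_0\), and there \(f^3\neq0\). So again \(S\geqslant C\), and the three families are stable.

We give two examples, listing only the nonzero commutators.

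\begin{enumerate}
\item With \(X^\pm=(X^0\pm X^3)/\sqrt2\), the null family contains
\[
[X^+,X^1]=iX^1,\quad[X^+,X^2]=-iX^2,\quad[X^+,X^-]=[X^1,X^2]=i\lambda^2 .
\]
Here two \(\kappa\)-Minkowski planes coexist with \eqref{eq:STUR}, with the same constants as in the DFR model.

\item The hyperbolic family contains
\[
[X^0,X^1]=i,\quad[X^2,X^0]=iX^1,\quad[X^2,X^1]=iX^0 .
\]
This model is stable although \(X^3\) is central, the Pfaffian of \(\theta\) vanishes identically, and Robertson's bound on \(S\) is zero whenever \(\langle X^0\rangle=0\).
\end{enumerate}

\section{Conclusions}

It was asked in \cite{DGP} whether the physical motivations for a model survive covariantisation, and the possibility of non central strategies was left open. As regards stability under localisation, Theorem \ref{th:class} answers the first question for all relations \eqref{eq:affine}. Theorem \ref{th:main} supplies a non central strategy which makes every solvable model both Poincar\'e covariant and stable. In contrast with the convention of \cite{DGP}, its additional generators transform as Lorentz tensors. This is why no new central operators are needed.

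Some questions remain. We have not treated non solvable initial models in Theorem \ref{th:main}, nor looked for the smallest algebra giving \eqref{eq:area}. The \(\kappa\)-Minkowski part of the commutator in \eqref{eq:model} still grows with the distance from the origin \(A\). Finally, our results are kinematical, and we make no claim about field theory on these spacetimes.

\section*{Mathematical Appendix}

\subsection*{The Covariant Representation of the Origin}

We use Kirillov's theorem \cite{Kir} in the following form. Let \(\ell\) be a linear form on a nilpotent Lie algebra, and let \(\mathfrak p\) be a subalgebra which is a maximal isotropic subspace for \(\ell([\cdot,\cdot])\). Then the character \(\exp y\mapsto e^{i\ell(y)}\) of \(\exp\mathfrak p\) induces an irreducible representation.

Extend the form \(\ell\) of Lemma \ref{lm:ell} by zero in degrees below \(2d\). Then \(\ell([\cdot,\cdot])\) is Lorentz invariant, and pairs \(\mathfrak n_i\) only with \(\mathfrak n_{2d-i}\). Its radical \(\mathfrak r\) is a graded, Lorentz invariant subalgebra. Since \(\mathfrak n_{2d}=[M,\mathfrak n_{2d-1}]\) and \(\ell\neq0\), the radical does not contain \(M\). As \(M\) is irreducible under \(\mathscr L\), it follows that \(\mathfrak r\cap M=0\).

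Let \(\mathfrak l\subset\mathfrak n_d\) be maximal among the Lorentz invariant isotropic subspaces. We claim that it equals its annihilator in \(\mathfrak n_d\). Tensor representations of \(\mathscr L\) are direct sums of spaces of traceless tensors of given Young symmetry. These are absolutely irreducible and carry nondegenerate invariant symmetric forms \cite[Ch.~V]{Weyl}. By Schur's lemma they carry no nonzero invariant antisymmetric form. If the annihilator of \(\mathfrak l\) were larger than \(\mathfrak l\), we could therefore add an irreducible summand to \(\mathfrak l\) and keep it isotropic. This proves the claim.

Now set
\[
\mathfrak p=\mathfrak r+\mathfrak l+\mathfrak n_{d+1}+\dots+\mathfrak n_{2d}.
\]
This is the sum of \(\mathfrak r\) and an ideal, hence a subalgebra. It is isotropic and Lorentz invariant, and has no component of degree one. An element annihilating \(\mathfrak p\) has its components of degree below \(d\) in \(\mathfrak r\), and its component of degree \(d\) in \(\mathfrak l\). So \(\mathfrak p\) is maximal isotropic.

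Let \(\pi_\ell\) be the induced representation. It acts by \((\pi_\ell(g')\phi)(g)=\phi(g'^{-1}g)\) on the functions with \(\phi(g\exp y)=e^{-i\ell(y)}\phi(g)\), \(y\in\mathfrak p\), which are square integrable on \(N/\exp\mathfrak p\). It is irreducible, and \(\exp M\) generates \(N\). Let \(g_1\in M\) be the degree one component of \(\log g\), and put
\[
(U_q(\varLambda,a)\phi)(g)=e^{-ia\cdot g_1}\phi(\varLambda^{-1}g).
\]
This is well defined, because \(g\mapsto g_1\) is a homomorphism which vanishes on \(\exp\mathfrak p\). The group \(\mathscr L\) has no nontrivial positive character, so it preserves the invariant measure on \(N/\exp\mathfrak p\). Thus \(U_q\) is a strongly continuous unitary representation of the Poincar\'e group. Substitution gives
\[
U_q(\varLambda,a)^{-1}\pi_\ell(\exp k)\,U_q(\varLambda,a)=e^{ik\cdot a}\,\pi_\ell(\exp\varLambda^{-1}k),
\]
which is \eqref{eq:cov} for \(q\).

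\subsection*{Reduction of the Affine Models to Three Cases}

The rest of the Appendix proves the converse part of Theorem \ref{th:class}. Let \(P,Q\) be Schr\"odinger operators, and \(D=(PQ+QP)/2\).

\begin{lemma}\label{lm:cases}
For any relations \eqref{eq:affine}, at least one of the following holds.
\begin{itemize}
\item[(a)] There is a representation \(X=nP+f(Q)\), with \(n\in M\) and \(f\) a smooth curve in \(M\).
\item[(b)] There is a representation \(X=x+a_1P+a_2Q+a_3Q^2+nD\), with \(x\in M\) and \(a_1,a_2,a_3,n\) a basis of \(M\).
\item[(c)] The relations have the form \eqref{eq:normal} in some linear coordinates, and either \(\rho'=0\neq\rho\) or \(B\) is invertible.
\end{itemize}
\end{lemma}

\begin{proof}
Let \(\mathfrak g\) be the Lie algebra of affine functions, with \(\{x^\mu,x^\nu\}=\theta^{\mu\nu}(x)\). Suppose that some quotient of \(\mathfrak g\), in which \(1\neq0\), has an abelian ideal of codimension one containing \(1\). Inducing a character of that ideal then gives (a).

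By the classification of real four dimensional Lie algebras \cite{Mub,PW}, there are four possibilities for \(\mathfrak g/\mathbb R1\).

\emph{It is the sum of \(\mathbb R\) and a simple algebra.} Then its central extensions are trivial. So \(\theta\) has a zero, and (a) holds with \(n=0\) and \(f\) constant.

\emph{It is \(\mathfrak{aff}(\mathbb R)\oplus\mathfrak{aff}(\mathbb R)\) or \(\mathfrak{aff}(\mathbb C)\).} Then some inner derivation of \(\mathfrak g\) has eigenvalues \(1,1,0,0,0\). Its generalised eigenspace for \(1\) is an ideal. The quotient is a central extension of \(\mathbb R^2\), so (a) holds.

\emph{It is solvable, with the three dimensional Heisenberg algebra as nilradical.} Lift a basis of the nilradical to \(f_1,f_2,f_3=\{f_1,f_2\}\). The brackets \(\{f_1,f_3\}\) and \(\{f_2,f_3\}\) are constants. If both vanish, then \(\mathbb Rf_3\) is an ideal, and the quotient gives (a). Otherwise we may assume that they are \(1\) and \(0\). A fourth generator then acts triangularly on \(1,f_3,f_2,f_1\), with eigenvalues \(0,s,2s,-s\). Here \(s\neq0\), since the algebra is not nilpotent. Choosing the \(f_i\) to be eigenvectors identifies \(\mathfrak g\) with the span of \(1,Q,Q^2,P,D\), which gives (b).

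\emph{It has a three dimensional abelian ideal.} In \(\mathfrak g\), the brackets of that ideal are constants. If they all vanish we have (a). Otherwise they have rank two, and the Jacobi identity gives \eqref{eq:normal}. Unless \(\rho'=0\neq\rho\), there is \(W_0\in\mathbb R\) with \(\rho+\rho'W_0=0\), and \(W-W_0\) spans an ideal. If moreover \(B\) is singular, then in the quotient we can arrange \(\{Z,Y^1\}=0\) and \(\{Z,Y^2\}\in\mathbb RY^1\). Then \(Z,Y^1,1\) span an abelian ideal, and (a) holds.
\end{proof}

We will violate \eqref{eq:inf} with explicit states. Say that a family of states is \emph{bounded by} a list of at most six vectors \(v_i\) if
\[
\Delta(k\cdot X)\lesssim\max_i|k\cdot v_i|\qquad\text{for all }k,
\]
with a constant independent of the parameters of the family. For a unit timelike \(e\), let \(v^\perp\) be the component of \(v\) orthogonal to \(e\). Its length is given by \(|v^\perp|^2=(e\cdot v)^2-v\cdot v\). Take \(e\) as time axis, and choose space axes which diagonalise \(\sum v_i^\perp\otimes v_i^\perp\). Then
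\begin{equation}\label{eq:est}
T\lesssim\max_i|e\cdot v_i|\,\max_j|v_j^\perp|,\qquad
S\lesssim\max_{i,j}|v_i^\perp\times v_j^\perp| ,
\end{equation}
the second by the Cauchy--Binet formula. We write \(e\parallel y\) when \(e\) is the normalisation of a timelike vector \(y\).

\subsection*{Case (a) Is Unstable}

Take the wave functions \(\varepsilon^{-1/2}\phi(s/\varepsilon)\), with \(\phi\) smooth and compactly supported, and let \(\varepsilon\to0\). These states are bounded by \(n/\varepsilon\), \(\varepsilon f'(0)\), and \(\varepsilon^2\) times a basis of \(M\). The matrix \(G=\sum v_i\otimes v_i\) is positive definite, with eigenvalues \(O(\varepsilon^{-2}),O(\varepsilon^2),O(\varepsilon^4),O(\varepsilon^4)\).

In a suitable Lorentz frame \(G\) is diagonal, with entries \(c_\mu^2\) and \(c_1\geqslant c_2\geqslant c_3\). The \(c_\mu^2\) are the moduli of the eigenvalues of \(G\,\mathrm{diag}(1,-1,-1,-1)\), whose singular values are the eigenvalues of \(G\). By Weyl's inequality \cite{Weyl49}, the product of the moduli of any \(r\) eigenvalues of a matrix is at most the product of its \(r\) largest singular values. Hence \(c_1=O(\varepsilon^{-1})\) and \(c_0c_1c_2=O(\varepsilon^2)\). In that frame \(TS\lesssim c_0c_1^2c_2\to0\).

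\subsection*{Case (b) Is Unstable}

Apply the canonical transformation \(Q\mapsto r+\varepsilon Q\), \(P\mapsto p-rt+P/\varepsilon+t\varepsilon Q\), and take the oscillator ground state. For any \(p,r,t\) this state is bounded by
\begin{gather*}
v_1=(a_1+rn)/\varepsilon,\qquad v_2=\varepsilon(a_2+2ra_3+ta_1+pn),\\
v_3=n,\qquad v_4=\varepsilon^2(a_3+tn).
\end{gather*}
Let \(F\) be the plane spanned by \(a_1\) and \(n\), and let \(\varepsilon\to0\).

\emph{\(F\) is spacelike or timelike.} Take \(r=t=0\) and \(p=\varepsilon^{-2}\). All \(v_i\) are \(O(\varepsilon^{-1})\). They lie within \(O(\varepsilon^2)\) of the plane spanned by \(a_1\) and \(n+\varepsilon^2a_2\), which tends to \(F\). If \(F\) is spacelike, take a bounded \(e\) orthogonal to that plane; then \(T=O(\varepsilon)\). If \(F\) is timelike, take a bounded \(e\) in that plane; then \(S=O(\varepsilon)\).

\emph{\(F\) and \(n\) are null.} Then \(a_1\cdot n=0\). We take \(e\parallel v_2\).

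If \(a_3\cdot n=0\), then \(a_2\cdot n\neq0\). Take \(r=t=0\) and \(p=\pm\varepsilon^{-4}\), with the sign which makes \(v_2\) timelike. Then \(v_1^\perp=O(\varepsilon^{-1})\) and \(v_3^\perp,v_4^\perp=O(\varepsilon^2)\), so \(S=O(\varepsilon)\).

If \(a_3\cdot n\neq0\), take \(r=\varepsilon^{-2}\), \(t=\eta r^2\) and \(p=3rt\). The vector
\begin{equation}\label{eq:v2}
v_2/\varepsilon=a_2+2r(a_3+tn)+t(a_1+rn)
\end{equation}
has square \((12\eta\,a_3\cdot n+\eta^2a_1\cdot a_1)r^4+O(r^3)\). Fix \(\eta\) so that the leading coefficient is positive. Then \(n^\perp=O(1/r)\), \((a_1+rn)^\perp=O(1)\) and \(a_2^\perp=O(r)\). By \eqref{eq:v2}, \(v_4^\perp=-\frac12\eta\varepsilon v_1^\perp+O(\varepsilon^2)\). Again \(S=O(\varepsilon)\).

\emph{\(F\) is null and \(n\) is spacelike.} After a shift of \(Q\) we may assume that \(a_1\) is null and \(a_1\cdot n=0\). Let \(a_1^*,a_2^*,a_3^*,n^*\) be the dual basis for the Minkowski product. Put \(R=\varepsilon^{-3/2}\) and
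\[
k=Ra_1+a_3^*+sa_1^*/R .
\]
Here \(s>0\) is fixed, and so large that \(k\cdot k\) has a positive limit. We have
\[
k\cdot a_1=s/R,\quad k\cdot a_2=R\,a_1\cdot a_2,\quad k\cdot a_3=R\,a_1\cdot a_3+1,\quad k\cdot n=0 .
\]

If \(a_1\cdot a_2=0\), take \(p=r=t=0\) and \(e\parallel k\). All \(e\cdot v_i\) are \(O(\varepsilon^{1/2})\) and all \(v_i\cdot v_i\) are bounded, so \(T=O(\varepsilon^{1/2})\).

If \(a_1\cdot a_2\neq0\), take
\[
\tau=\frac{k\cdot a_2}{3(k\cdot a_1)(k\cdot a_3)},\qquad r=-\tau\,k\cdot a_1,\qquad t=-\tau\,k\cdot a_3,\qquad p=0 .
\]
Then \(|\tau|\gtrsim R\), and the square of \(k+n^*/\tau\) has the same limit as \(k\cdot k\). The vector \(e\parallel k+n^*/\tau\) is orthogonal to \(v_1,v_2,v_4\), while \(e\cdot v_3=O(1/\tau)\). Moreover \((1+|r|)/\tau=O(1/R)\) and \(t/\tau=O(R)\). Since \(a_1\) is null, the lengths of \(v_1^\perp,\dots,v_4^\perp\), divided by \(|\tau|\), are respectively
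\[
O\big((R\varepsilon)^{-1}\big),\quad O(\varepsilon),\quad O(R^{-1}),\quad O(R\varepsilon^2).
\]
Again \(T=O(\varepsilon^{1/2})\).

\subsection*{The Stable Models of Case (c)}

Let \(n\) be the vector with \(Z(n)=1\), \(W(n)=0\), \(Y(n)=0\). Let \(H\) be the hyperplane \(W=0\). The form \eqref{eq:normal} is preserved by every change of linear coordinates which respects \(\mathbb Rn\subset H\). If \(\rho'=0\neq\rho\), put \(M_0=M\). Otherwise, translate so that \(\rho=0\), and put \(M_0=H\).

Give \(\mathcal Y=H/\mathbb Rn\) the area form \(\Omega=dY^1\wedge dY^2/\sigma\). Define \(\mathcal B:M_0\to\mathcal Y\) by \(\mathcal By=BY(y)+bW(y)\). For \(y\in M_0\) we have
\begin{equation}\label{eq:theta}
\theta(y)=\theta(0)+n\wedge\mathcal By,\qquad\theta(0)=n\wedge m+w\wedge w' .
\end{equation}
Here \(w,w'\in H\) are any vectors with \(\Omega(w,w')=1\), and \(m\) is a suitable vector with \(W(m)=\rho\).

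Since \(B\) is traceless, there is a symmetric bilinear form \(h\) on \(M_0/\mathbb Rn\) with \(h(y,w)=\Omega(w,\mathcal By)\) for all \(w\in H\). If \(M_0=M\), the value \(h(m,m)\) can be prescribed freely. Suppose that \(\theta(x)=v_1\wedge v_2+v_3\wedge v_4\), with \(x,v_i\in M_0\), and put
\[
X=x+\xi+\tfrac12h(\xi,\xi)\,n,\qquad\xi=v_1Q_1+v_2P_1+v_3Q_2+v_4P_2 .
\]
Modulo \(n\) we have \([\frac12h(\xi,\xi),\xi]=i(h(\xi,w)w'-h(\xi,w')w)=i\mathcal B\xi\). Hence \(X\) fulfils \eqref{eq:affine}. It is regular, being at most quadratic in Schr\"odinger operators. The oscillator ground state is bounded by \(v_1,\dots,v_4\) and \(\gamma n\), where now
\[
\gamma=\Delta\big(h(\xi,\xi)\big)\lesssim\max_{i,j}|h(v_i,v_j)| .
\]

Let \(\mathcal R\subset H\) be the preimage of the range of \(\mathcal B\). For \(w\in\mathcal R\setminus\mathbb Rn\) and any real \(R\), the tensor
\[
n\wedge(m+Rw)+w\wedge w'=n\wedge m+w\wedge(w'-Rn)
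\]
is a value of \(\theta\). We call \(w\) an eigenvector if its class is an eigenvector of \(B\), that is, if \(h(w,w)=0\). Note that replacing \((m,w)\) by \((m+tw',w-tn)\) preserves \eqref{eq:theta}. Letting \(|R|\to\infty\) in \eqref{eq:est}, we find three obstructions to stability.

\begin{enumerate}
\item[(i)] \emph{\(w\) is a timelike eigenvector.} Take
\[
(v_i)=\big(R^{1/3}n,\ R^{-1/3}(m+Rw),\ R^{1/2}w,\ R^{-1/2}w'\big),\qquad e\parallel v_2 .
\]
Then \(\gamma=O(R^{1/3})\) and \(w^\perp=O(1/R)\). Hence \(S=O(R^{-1/6})\).

\item[(ii)] \emph{\(n\) is timelike, or \(n\) is null and \(n\cdot w=0\neq n\cdot w'\).} In the null case, choose \(t\) so that \(n\cdot m=0\). Take
\[
(v_i)=\big(|R|^{1/4}n,\ |R|^{-1/4}m,\ w,\ w'-Rn\big),\qquad e\parallel v_4,
\]
with the sign of \(R\) which makes \(v_4\) timelike. Then \(\gamma\), \(|m^\perp|\) and \(|w^\perp|\) are bounded, and \(|n^\perp|=O(|R|^{-1/2})\). Hence \(S=O(|R|^{-1/4})\).

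\item[(iii)] \emph{\(w\) is an eigenvector, and \(n,w\) span a spacelike plane.} Choose a timelike \(f\) orthogonal to that plane, with \(f\cdot w'\neq0\). Choose \(t\) so that \(f\cdot m=0\). Let \(y\) be the vector of that plane with \(y\cdot w=0\) and \(y\cdot n=f\cdot w'\). Take
\[
(v_i)=\big(R^{1/4}n,\ R^{-1/4}m,\ R^{1/2}w,\ R^{-1/2}(w'-Rn)\big),\qquad e\parallel f+y/R .
\]
Then \(\gamma=O(R^{1/4})\), and the products of \(e\) with the \(v_i\) and with \(\gamma n\) are \(O(R^{-3/4})\). Hence \(T=O(R^{-1/4})\).
\end{enumerate}

Assume from now on that the model is stable. If \(\mathcal B=0\), then \(\theta\) is constant and nondegenerate. In a frame where its electric and magnetic parts lie along the third axis, it belongs to the null family.

If \(\mathcal B\) has rank one, then \(B\) is nilpotent and \(M_0=M\). Every \(w\in\mathcal R\setminus\mathbb Rn\) is an eigenvector, so by (i) and (iii) the plane \(\mathcal R\) is null. We have \(\theta(y)=\theta(0)+l(y)\,n\wedge w\), where the linear form \(l\) vanishes on \(\mathcal R\). So the coordinates vanishing on the null direction of \(\mathcal R\) also span an abelian ideal modulo constants. Use this ideal to obtain \eqref{eq:normal}. We still have \(\sigma\neq0\) and \(\rho'=0\neq\rho\), because the Pfaffian of \(\theta\) is a nonzero constant. Thus in rank one we may assume that \(n\) is null. In rank two, \(\mathcal R=H\), and (ii) excludes a timelike \(n\).

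Suppose that \(n\) is null. In either rank some \(w\in\mathcal R\setminus\mathbb Rn\) is orthogonal to \(n\). By (ii), \(H\) must then be the hyperplane orthogonal to \(n\). If \(M_0=H\), a fixed state is bounded by vectors of \(H\), and boosting \(e\) towards \(n\) gives \(T\to0\). Hence \(M_0=M\), and the model belongs to the null family.

It remains to treat rank two with \(n\) spacelike, say \(n\cdot n=-1\). We represent classes modulo \(n\) by vectors orthogonal to \(n\). By (i) and (iii), every real eigenvector of \(B\) is null. If \(\det B<0\), it follows that \(\mathcal Y\) is a timelike plane and that \(B\) generates its boosts. This is the hyperbolic family.

For \(\det B\geqslant0\) we need one more estimate. Let \(f\) be a unit timelike vector orthogonal to \(n\). Let \(m\perp n\) be any vector with \(W(m)=\rho\), and let \(w,w'\in\mathcal Y\) have \(\Omega(w,w')=1\). Put \(v_\tau=v+\tau(f\cdot v)n\). Since \(\mathcal B\) is onto, \(n\wedge m_\tau+w_\tau\wedge w'_\tau\) is a value of \(\theta\). For \(\alpha>0\) take
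\[
(v_i)=(\alpha n,\ m_\tau/\alpha,\ w_\tau,\ w'_\tau),\qquad e\parallel f+n/\tau .
\]
Then \(e\) is orthogonal to \(v_2,v_3,v_4\), and \(\gamma\) does not depend on \(\tau\). Letting \(\tau\to\infty\) in \eqref{eq:est}, we get
\begin{equation}\label{eq:last}
\inf T\lesssim(\alpha+\gamma)\max\big(|f\cdot m|/\alpha,\ |f\cdot w|,\ |f\cdot w'|\big),
\end{equation}
with a constant independent of all choices.

Let \(\det B=0\). Then \(M_0=M\), and \(\mathcal B\) is a nilpotent Jordan block of size three on \(M/\mathbb Rn\). The null eigenvector \(w=\mathcal B^2m\) and the number \(s=\Omega(w,\mathcal Bm)\neq0\) do not depend on \(m\). Given \(f\), add multiples of \(\mathcal Bm\) and \(w\) to \(m\), so that \(f\cdot m=f\cdot\mathcal Bm=0\). Take \(w'=\mathcal Bm/s\), \(h(m,m)=0\) and \(\alpha=1\). The only nonzero entries of \(h\) are \(h(m,w)=s\) and \(h(w',w')=-1/s\), so \(\gamma\) does not depend on \(f\). By \eqref{eq:last}, \(\inf T\lesssim|f\cdot w|\). Since \(w\) is null, this can be made arbitrarily small, contradicting stability.

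Finally let \(\det B>0\), so that \(h\) is definite on \(\mathcal Y\). Take \(w,w'\) orthogonal and of equal length for \(h\). Let \(m_*\perp n\) be the vector with \(W(m_*)=\rho\) and \(\mathcal Bm_*=0\), and take \(h(m_*,\cdot)=0\). For \(m=m_*\), the operator \(h(\xi,\xi)\) is a multiple of \(Q_2^2+P_2^2\), so \(\gamma=0\). Letting \(\alpha\to0\) in \eqref{eq:last} gives \(\inf T\lesssim|f\cdot m_*|\) for every \(f\). Hence \(m_*\) is timelike. In particular \(m_*\neq0\), so \(\rho'=0\neq\rho\).

Suppose that the plane \(\mathcal Y\) is not timelike. Then there are vectors \(f=O(1/\delta)\) which define nonzero linear forms on \(\mathcal Y\) of size \(\delta\to0\). Rotating the pair \(w,w'\), we may assume \(f\cdot w=0\) and \(|f\cdot w'|=\delta\). Take \(m=m_*+rw'\) with \(f\cdot m=0\), so that \(r=O(\delta^{-2})\), and prescribe \(h(m,m)=0\). Then \(h(m,w)=0\) and \(h(m,w')=O(r)\). Apply \eqref{eq:last} to the pair \(\delta^{-2/5}w,\ \delta^{2/5}w'\), with \(\alpha=\delta^{-4/5}\). We find \(\gamma=O(\delta^{-4/5})\) and \(\inf T=O(\delta^{3/5})\), again a contradiction.

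So \(\mathcal Y\) is timelike. In a frame where it is the \((0,1)\) plane and \(n\) is the second space axis, \(m_*\) is a multiple of \(m_0\). The model belongs to the elliptic family, and Theorem \ref{th:class} is proved.

\end{document}
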